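\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Pell surfaces of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that if $g$ has even degree, then every affine line on the Pell surface $x^2-g(u)y^2=1$ is vertical or a section over the $u$-axis. He left the odd degrees open. We show that his conclusion holds for almost all monic $g\in\Z[u]$ of any given odd degree $\geq 5$, ordered by weighted height. This follows from a height bound that is independent of the degree of the line. For every complex $g$ of odd degree with at least 5 roots of odd multiplicity, we prove that the lines of a given degree are powers of a uniformly bounded number of lines. Both results fail for cubics, and one cubic Pell surface contains affine lines of arbitrarily large degree over the $u$-axis.
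\end{abstract}

\maketitle

A polynomial $g(u)$ determines the {\it Pell surface}
$$
S_g:=\bigl(x^2-g(u)y^2=1\bigr)\subset\A^3_{xyu}.
$$
The sections of its projection to the $u$-axis are the solutions of Abel's polynomial Pell equation \cite{abel}. Koll\'ar \cite{kol} proposed to find all morphisms $\A^1\to S_g$, that is, all triples of polynomials with
$$
x(t)^2-g\bigl(u(t)\bigr)y(t)^2=1.
\eqno{(*)}
$$
Extending Hazama's work on $g=u^2-1$ \cite{haz}, he proved that for even $\deg g$ every affine line on $S_g$ is vertical or a section \cite[Thm.2]{kol}. For odd degree he recorded a construction of Zannier, which gives infinitely many families of double sections whenever $g$ is a cubic with simple roots \cite[Exmp.9]{kol}.

In this paper the ground field is $\C$ and $g$ has {\it odd} degree $d\geq 3$.

\begin{defn}[Affine lines]\label{lines.defn}
An {\it affine line} on $S_g$ is a closed, possibly singular, curve whose normalization is $\A^1$. As in \cite{kol}, the vertical lines $(x=\pm1,\ u=e)$, where $g(e)=0$, and the sections $(x=\pm1,\ y=0)$ are called {\it obvious.}

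The normalization of any other line is a solution of $(*)$ with $u$ non-constant and $y\neq0$. We call $n:=\deg u$ the {\it degree} of the line. It is even, since $2\deg x=dn+2\deg y$. Thus a line is obvious iff it is vertical or a section.

For fixed $u(t)$, the solutions $x+y\sqrt{g(u)}$ form a multiplicative group, isomorphic to $\{\pm1\}$ or to $\{\pm1\}\times\Z$; see \cite[Par.23]{kol}. A non-obvious line is {\it fundamental} if its normalization generates this group modulo $\pm1$. Up to sign, every non-obvious line is a power of a fundamental line of the same degree.
\end{defn}

Our first result extends Koll\'ar's theorem to almost all Pell surfaces over $\Q$ in each odd degree $\geq5$.

\begin{thm}\label{density.thm}
Fix an odd $d\geq5$. Among the polynomials
$$
g=u^d+a_2u^{d-2}+\cdots+a_d\in\Z[u]\quad\text{with}\quad |a_i|\leq H^i,
$$
the proportion for which every affine line on $S_g$ is obvious tends to $1$ as $H\to\infty$.
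\end{thm}

The theorem concerns all complex lines, of every degree. The ordering is the usual one for hyperelliptic curves of odd degree \cite{bg}.

For the pencils $g+a$ there is an exact criterion. Call $g$ an {\it almost square} if $g=c(u-e)h(u)^2$ for some constants $c,e$ and polynomial $h$.

\begin{thm}\label{pencil.thm}
Let $g\in\bar\Q[u]$ have odd degree. The set of those $a\in\bar\Q$ for which $S_{g+a}$ contains a non-obvious affine line has bounded height iff no polynomial $g+a$ is an almost square.
\end{thm}

For example, let $d\geq5$. The polynomial $f=u^d+u+a$ is never an almost square, since $d\cdot f-uf'$ has degree 1. So $x^2-(u^d+u+a)y^2=1$ has only obvious lines for all but finitely many $a$ in any number field.

Both theorems follow from one inequality.

\begin{defn}[Height and proximity]\label{height.defn}
Let $e_1,\dots,e_d$ be the roots of $g$, listed with multiplicity. Given an absolute value $|\ |_v$, set
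$$
R_v:=\max_{i,j}|e_i-e_j|_v\quad\text{and}\quad
\rho_v:=\min_{P}\max_{\{i,j\}\in P}|e_i-e_j|_v,
$$
where $P$ runs through all sets of $\frac{d-1}2$ disjoint pairs in $\{1,\dots,d\}$. Then $\rho_v\leq R_v$, and $\rho_v=0$ iff $g$ is an almost square. If $g\in\bar\Q[u]$ is not an almost square, set
$$
\hgt(g):=\sum_v n_v\log R_v\quad\text{and}\quad
\pr(g):=\sum_v n_v\log(R_v/\rho_v)\geq0.
$$
Here $v$ runs through the places of a number field $L$ containing the roots, $|\ |_v$ extends a standard absolute value of $\Q$, and $n_v=[L_v:\Q_v]/[L:\Q]$. Thus $\hgt(g)$ is the Weil height of the projective point with coordinates $e_i-e_j$, and $\pr(g)$ measures the proximity of $g$ to the almost squares.
\end{defn}

\begin{thm}\label{height.thm}
There is an absolute, effectively computable constant $C$ with the following property. Let $g\in\bar\Q[u]$ have odd degree $d$ and assume that it is not an almost square. If $S_g$ contains a non-obvious affine line, then
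$$
\hgt(g)\leq C\bigl(\pr(g)+d^2\bigr).
$$
\end{thm}

A non-obvious line gives a torsion point on the Jacobian of $w^2=g(u(t))$. Height bounds for torsion specializations in a given family of abelian varieties go back to \cite{sil}; see also \cite{dgh}. Theorem~\ref{height.thm} has to cover infinitely many families at once, and their dimensions grow with the degree of the line.

The next result needs no arithmetic or genericity assumption.

\begin{thm}\label{finite.thm}
There are constants $c(d,n)$ such that, if $g\in\C[u]$ has odd degree $d$ and at least $5$ roots of odd multiplicity, then $S_g$ contains at most $c(d,n)$ fundamental affine lines of degree $n$.
\end{thm}

For $n=2$ and fixed $g$, this is a 1-parameter problem of the kind studied by Masser and Zannier \cite{mz}; compare \cite[Par.28--29]{kol}. For cubics the conclusion fails when $n=2$, by Zannier's construction. It can also fail when $n=4$; see Example~\ref{quartic.exmp}. Moreover, the degrees of the lines on a cubic Pell surface need not be bounded.

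\begin{thm}\label{unbounded.thm}
For every $n\equiv2\pmod 4$, the surface $x^2-u(u+1)^2y^2=1$ contains an affine line of degree $n$ defined over $\Q$.
\end{thm}

This surface has log Kodaira dimension 1 by \cite[Prop.21]{kol}.

These results stop short of listing the lines for every $g$. In particular, we do not bound $n$ in Theorem~\ref{finite.thm}; see Question~\ref{last.ques}.

Section~\ref{exmp.sec} gives the examples and deduces Theorems~\ref{density.thm}--\ref{pencil.thm} from Theorem~\ref{height.thm}. Section~\ref{prod.sec} reduces Theorem~\ref{height.thm} to local estimates for the leading coefficient of $x(t)$, which are proved in Sections~\ref{nonarch.sec}--\ref{arch.sec}. Theorem~\ref{finite.thm} is proved in Sections~\ref{move.sec}--\ref{finite.sec}, using the relative Manin--Mumford theorem of Gao and Habegger \cite{gh}.

\section{Examples and applications}\label{exmp.sec}

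\begin{exmp}\label{double.exmp}
If $g=c(u-e)h(u)^2+b$ with $b\neq0$, then
$$
x=\sqrt{-c/b}\;t\,h(t^2+e),\quad y=1/\sqrt{-b},\quad u=t^2+e
$$
gives a non-obvious line on $S_g$. Since $b$ is arbitrary, the term $\pr(g)$ cannot be dropped from Theorem~\ref{height.thm}.
\end{exmp}

\begin{exmp}\label{quartic.exmp}
The surface $x^2-(u^3+1)y^2=1$ contains infinitely many fundamental lines of degree 4.

Take $u=\lambda t(t^3+1)$ with $\lambda\neq0$. Then $u^3+1=A_\lambda(t^3)$, where $A_\lambda(s)=\lambda^3s(s+1)^3+1$. The genus 1 curves $w^2=A_\lambda(s)$ form a non-isotrivial family, since a single node appears at $\lambda^3=256/27$. A section of a non-isotrivial elliptic scheme over a complex curve has infinitely many torsion values; see \cite{cdmz}. Apply this to the difference of the 2 points at infinity. By Abel's criterion \cite[Par.23]{kol}, the equation $X^2-A_\lambda Y^2=1$ has a solution with $Y\neq0$ for infinitely many $\lambda$. We get non-obvious lines
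$$
t\mapsto\bigl(X(t^3),\,Y(t^3),\,\lambda t(t^3+1)\bigr).
$$
They have degree 4, since $t^4+t$ is not a composite of 2 quadratic polynomials. The critical values of $u$ are nonzero and proportional to $\lambda$, so infinitely many fundamental lines occur.
\end{exmp}

\begin{say}[Proof of Theorem~\ref{unbounded.thm}]
Let $T_k,U_k$ be the Chebyshev polynomials, so $T_k(\cos\phi)=\cos k\phi$ and $U_{k-1}(\cos\phi)=\sin k\phi/\sin\phi$. Write $n=2m$ with $m$ odd. Each of $U_m,T_m,T_{m+2}$ has only simple roots, and $t=0$ is one of them. Set
$$
u:=(t^2-1)(U_m/t)^2\quad\text{and}\quad W:=U_mT_mT_{m+2}/t^3.
$$
The identity $\cos^2\phi-\sin^2(m+1)\phi=\cos m\phi\,\cos(m+2)\phi$ gives
$$
u+1=T_mT_{m+2}/t^2,\quad\text{hence}\quad u(u+1)^2=(t^2-1)W^2.
$$

The roots of $W$ are simple. Indeed, $u$ and $u+1$ are coprime, and the relation $T_m+T_{m+2}=2tT_{m+1}$ shows that $0$ is the only common root of $T_m$ and $T_{m+2}$. Set $N:=m(m+1)(m+2)$. Every root of $W$ has the form $\cos(j\pi/N)$ with $0<j<N$, so $W$ divides $U_{N-1}$. Since $T_N^2-(t^2-1)U_{N-1}^2=1$, the formula
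$$
\Psi(t):=\bigl(T_N,\ U_{N-1}/W,\ u\bigr)
$$
defines a morphism from $\A^1$ to our surface.

It remains to check that $\Psi$ is birational onto its image. If $\Psi(t)=\Psi(0)$, then $T_N(t)=\pm1$, so $t=\sin\psi$ for a real $\psi$. Then
$$
u(t)=-\bigl(\sin(m+1)\psi/\sin\psi\bigr)^2,
$$
which equals $u(0)=-(m+1)^2$ only if $t=0$. Also $\Psi'(0)\neq0$, since $U_{N-1}/W$ has a simple root at $0$. Thus the finite map from $\A^1$ to the normalization of the image has a fiber consisting of one reduced point, so it has degree 1. \qed
\end{say}

For the applications we work with polynomials $u^d+a_2u^{d-2}+\cdots+a_d$, and give $a_i$ weight $i$. The almost squares form a closed cone of codimension $\frac{d-1}2$, defined over $\Q$. We also write $\hgt$ for the logarithmic Weil height of a number or of a projective point.

\begin{lem}\label{appl.lem}
Let $F_1,\dots,F_r\in\Z[a_2,\dots,a_d]$ be homogeneous of weight $k>0$ and vanish on the almost squares. For every $c$ there is a $T_0$ with the following property. If $g$ has algebraic coefficients, not all $F_i(g)$ vanish, and
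$$
\hgt(g)\leq T+c,\qquad \hgt\bigl(F_1(g){:}\cdots{:}F_r(g)\bigr)\geq kT-c
$$
for some $T\geq T_0$, then $S_g$ has only obvious lines.
\end{lem}

Proof. View $F_l$ as a form of degree $k$ on the hyperplane $\sum e_i=0$. For each $P$ as in Definition~\ref{height.defn}, it lies in the ideal generated by the linear forms $e_i-e_j$ with $\{i,j\}\in P$. Hence $|F_l(g)|_v\leq C_v\rho_vR_v^{k-1}$, where $C_v$ depends only on the $F_l$ and the place of $\Q$ below $v$, and almost all $C_v$ equal 1. Summing over $v$ gives
$$
\hgt\bigl(F_1(g){:}\cdots{:}F_r(g)\bigr)\leq k\hgt(g)-\pr(g)+O(1).
$$
So $\pr(g)=O(1)$ and $\hgt(g)\geq T-O(1)$. Now apply Theorem~\ref{height.thm}. \qed

\begin{say}[Proof of Theorem~\ref{density.thm}]
Since $\frac{d-1}2\geq2$, we can choose coprime $F_1,F_2$ as in Lemma~\ref{appl.lem}. Fix $\epsilon>0$.

We use Ekedahl's sieve \cite{eke}, in the version for boxes with unequal sides \cite[Lem.5.1]{poo}. It says that, for large $M$, the $g$ for which $F_1(g)$ and $F_2(g)$ share a prime factor $\geq M$ have upper density $<\epsilon$.

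Next, the zero set of $F_1$ has measure 0 over $\mathbb R$ and over each $\Z_p$. So there are $j$ and $\eta>0$ such that, outside another set of upper density $<\epsilon$, we have $|F_1(g)|\geq\eta H^k$ and $p^j\nmid F_1(g)$ for all primes $p<M$.

For the remaining $g$, the gcd of $F_1(g)$ and $F_2(g)$ is bounded, hence
$$
\hgt\bigl(F_1(g){:}F_2(g)\bigr)\geq k\log H-O_\epsilon(1).
$$
The roots of $g$ are algebraic integers of absolute value $\leq2H$, so $\hgt(g)\leq\log(4H)$. Lemma~\ref{appl.lem} applies with $T=\log H$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{pencil.thm}]
If $g+a_0$ is an almost square, then $S_{g+a}$ has non-obvious lines for every $a\neq a_0$ by Example~\ref{double.exmp}.

Otherwise, make $g$ monic without $u^{d-1}$ term by an affine change of $u$. Choose $F_1,\dots,F_r$ as in Lemma~\ref{appl.lem} whose common zeros are exactly the almost squares, and such that $d\mid k$. The $F_i(g+a)$ are polynomials in $a$ of degree $\leq k/d$ without a common root. Their coefficients of $a^{k/d}$ are the $F_i(u^d+1)$, which do not all vanish. Thus
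$$
\hgt\bigl(F_1(g+a){:}\cdots{:}F_r(g+a)\bigr)=\tfrac kd\hgt(a)+O(1).
$$
The usual bound on the roots gives $\hgt(g+a)\leq\frac1d\hgt(a)+O(1)$. Lemma~\ref{appl.lem} applies with $T=\frac1d\hgt(a)$. \qed
\end{say}

\section{The product formula}\label{prod.sec}

Let $K$ be either $\C$ or the completion of $\bar\Q_p$. We write $R,\rho$ for the quantities of Definition~\ref{height.defn}.

\begin{prop}\label{local.prop}
Let $g\in K[u]$ have odd degree $d$ and assume that it is not an almost square. Let $(x,y,u)$ be a solution of $(*)$, where $u$ is monic of degree $n\geq1$ and $x$ has degree $N\geq1$ and leading coefficient $\alpha$. Set
$$
\gamma:=-\tfrac nN\log|2\alpha|.
$$
\begin{enumerate}
\item If $K$ is non-archimedean, then $\gamma\geq\log\rho+2d^2\log|2|$.
\item If $K=\C$, then $\gamma\geq\log R-C_0\bigl(\log(R/\rho)+d^2\bigr)$, where $C_0\geq1$ is an absolute, effectively computable constant.
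\end{enumerate}
\end{prop}

Over $\C$, the number $e^{\gamma/n}$ is the logarithmic capacity of $x^{-1}[-1,1]$. The relation between Pell equations and capacities is classical; see the account in \cite{serre}.

\begin{say}[Proof of Theorem~\ref{height.thm}]
A non-obvious line gives a complex solution of $(*)$ with $u$ monic and $x,u$ non-constant. By the Nullstellensatz there is such a solution over a number field $L$, which we may take to contain the roots of $g$. Let $\gamma_v$ be the value of $\gamma$ at the place $v$. The product formula for $2\alpha$ and Proposition~\ref{local.prop} give
$$
0=\sum_vn_v\gamma_v\geq\hgt(g)-C_0\pr(g)-(C_0+2\log2)d^2.
$$
This is the required inequality. \qed
\end{say}

Both parts of Proposition~\ref{local.prop} start by sorting the roots into well separated clusters.

\begin{lem}\label{cluster.lem}
Let $g$ be as in Proposition~\ref{local.prop}. Fix $0<\lambda\leq1$, with $\lambda\leq\frac12$ if $K=\C$. There is a number $\delta$ with $\lambda^{\binom d2}\rho\leq\delta\leq\rho$ and a partition of the roots into clusters such that
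\begin{enumerate}
\item roots in the same cluster have distance $<\lambda\delta$,
\item roots in different clusters have distance $\geq\delta$, and
\item at least $3$ clusters contain an odd number of roots, counted with multiplicity.
\end{enumerate}
\end{lem}

Proof. One of the intervals $[\lambda^{j+1}\rho,\lambda^j\rho)$, where $0\leq j\leq\binom d2$, contains no distance between roots. Set $\delta:=\lambda^j\rho$. Having distance $<\lambda\delta$ is then an equivalence relation on the roots, which gives (1--2). The number of odd clusters is odd. If it were 1, we could pair off all but one of the roots at distances $<\rho$, contrary to the definition of $\rho$. \qed

\section{Non-archimedean places}\label{nonarch.sec}

\begin{say}[Discs]\label{disc.say}
In this section a {\it disc} is a closed disc in $K$ with radius in $|K^*|$. The sup norm on a disc $B$ defines an absolute value on $K(u)$; let $\cH(B)$ be the completion. By Hensel's lemma, $1+f$ is a square in $\cH(B)$ whenever $|f|<|4|$.

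If $u(t)$ is a non-constant polynomial, then $u^{-1}(B)$ is a finite union of discs $B'$, each of which maps onto $B$. We get isometric embeddings $\cH(B)\subset\cH(B')$. Choose affine coordinates in which $B,B'$ are unit discs. The residue field extension is then $k(\bar u)\subset k(\bar t)$, where $k$ is the residue field of $K$ and $\bar u$ is a non-constant polynomial in $\bar t$.

We say that $B$ {\it blocks} $g$ if, for every such $u(t)$ and $B'$, the element $g$ is not a square in $\cH(B')$.
\end{say}

\begin{lem}\label{block.lem}
Let $g_0\in K[u]$ have degree $\geq3$ and simple roots at mutual distances $\geq\delta$. Then some disc of radius $\geq|4|\delta$ blocks $g_0$.
\end{lem}

Proof. Let $X$ be the Berkovich analytification of the smooth projective model of $w^2=g_0(u)$. We use the following consequences of semistable reduction; see \cite{bpr, abbr}.
\begin{enumerate}
\item The genus of $X$ is its first Betti number plus the sum of the genera of the residue fields at the points of type 2.
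\item The tangent directions at a point of type 2 correspond to the places of its residue field, compatibly with finite morphisms.
\item A finite morphism preserves types and is piecewise affine, with nonzero slopes, on a skeleton. At a point of type 3 it is bijective on tangent directions.
\end{enumerate}

We claim that there is a point $z\in X$ of type 2, lying over a disc $B$, whose residue field either has positive genus or has 2 places that are poles of $\bar u$.

If all the genera are 0, then the skeleton of $X$ contains a circle by (1). Choose $z$ on this circle such that the radius of its image in the $u$-line is minimal. By (3), the radius increases in both directions along the circle. So both directions map to the direction towards $\infty$. Hence $z$ has type 2 by (3), and $\bar u$ has 2 poles by (2). This proves the claim.

Suppose that $g_0$ is a square in some $\cH(B')$. Sending $w$ to one of its square roots embeds $K(u,w)$ in $\cH(B')$. For a suitable choice of sign, the induced absolute value is $z$. So the residue field at $z$ lies between $k(\bar u)$ and $k(\bar t)$. It has genus 0 by L\"uroth's theorem, and $\bar u$ has only 1 pole on it, being a polynomial in $\bar t$. This contradiction shows that $B$ blocks $g_0$.

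Finally, suppose that $B$ has radius $<|4|\delta$. Pick $b\in B$, and let $c$ be a root of $g_0$ nearest to $b$. Every other root $c'$ satisfies $|b-c'|\geq\delta$, so
$$
u-c'=(b-c')\Bigl(1+\frac{u-b}{b-c'}\Bigr)
$$
is a square in $\cH(B)$. The substitution $u=c+t^2$ then makes $g_0$ a square in $\cH(B')$, which is impossible. \qed

\begin{say}[Proof of Proposition~\ref{local.prop}.1]
Apply Lemma~\ref{cluster.lem} with $\lambda=|16|$ and choose one root $c_j$ in each cluster. Let $g_0$ be the product of the $u-c_j$ over the odd clusters. By Lemma~\ref{block.lem}, $g_0$ is blocked by a disc $B$ of radius
$$
r\geq|4|\delta\geq|2|^{2d^2}\rho.
$$
If $e_i$ is in the cluster of $c_j$, then $|e_i-c_j|<|4|r$, while $u-c_j$ has norm $\geq r$ on $B$. So $(u-e_i)/(u-c_j)$ is a square in $\cH(B)$. Hence $g/g_0$ is a square in $\cH(B)$, and $B$ blocks $g$.

Now let $u(t)$ be the given polynomial. If $2x$ had norm $>1$ on one of the discs $B'$ over $B$, then $g(u)=(x/y)^2(1-x^{-2})$ would be a square in $\cH(B')$. Therefore $|2x|\leq1$ on $u^{-1}(B)$. Let $t_1,\dots,t_N$ be the roots of $x$. The polynomial
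$$
\prod_{u(t)=s}2x(t)=\pm(2\alpha)^n\prod_{i=1}^N\bigl(s-u(t_i)\bigr)
$$
in $s$ thus has norm $\leq1$ on $B$. Its norm is also $\geq|2\alpha|^nr^N$. So $\gamma\geq\log r$. \qed
\end{say}

\section{Archimedean places}\label{arch.sec}

\begin{say}[The Green function]
Let $K=\C$ and keep the notation of Proposition~\ref{local.prop}. The Green function of $E:=x^{-1}[-1,1]$ is
$$
G(t):=\tfrac1N\Bigl|\log\bigl|x+\sqrt{x^2-1}\bigr|\Bigr|=\log|t|-\tfrac\gamma n+o(1)\quad(t\to\infty).
$$
Off $E$ we have $|\nabla G|=|x'|/\bigl(N|x^2-1|^{1/2}\bigr)$, and we use this formula to define $|\nabla G|$ on $E$ too. The variation of $G$ along a piecewise smooth arc is at most the integral of $|\nabla G|$ over it. On the $u$-plane set
$$
\Phi(s):=\sum_{u(t)=s}G(t)\quad\text{and}\quad
\beta(s):=\sum_{u(t)=s}\frac{|\nabla G(t)|}{|u'(t)|}.
$$
\end{say}

The next lemma is a variant of Ahlfors's theorem on 3 islands \cite{ahl}. What matters is that its constant does not depend on $n$.

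\begin{lem}\label{island.lem}
Let $\Delta_1,\Delta_2,\Delta_3$ be disjoint closed discs, each with an odd number of roots of $g$ in its interior and none on its boundary. Let $s$ be a point outside them. Let $\Gamma$ be the union of the circles $\partial\Delta_i$ and of 3 segments, the $i$th of which joins $s$ to a point of $\partial\Delta_i$. If $\Gamma$ contains no critical value of $u$, then
$$
\Phi(s)\leq4\int_\Gamma\beta(\zeta)\,|d\zeta|.
$$
\end{lem}

Proof. The components of the sets $u^{-1}(\Delta_i)$ are closed topological discs; call them {\it islands.}

If an island $D$ has degree 1 over $\Delta_i$, then $G$ vanishes somewhere on $\partial D$. Indeed, otherwise $x(\partial D)$ misses $[-1,1]$, so $x^2-1$ has a continuous, nowhere zero square root on $\partial D$. By the argument principle, $x^2-1$ then has an even number of zeros in $D$. But $g(u)y^2$ has an odd number.

Choose a tree $Y\subset\Gamma$ that contains $s$ and meets each $\Delta_i$ in one boundary arc. To get it, delete from $\Gamma$ the interiors of the discs, collapse each circle to a point and take a spanning tree. Then restore an arc of each circle containing all its points of attachment. The preimage of $Y$ consists of $n$ disjoint copies $Y_1,\dots,Y_n$ of $Y$. Each $Y_j$ meets exactly 3 islands, and an island of degree $k$ meets exactly $k$ of the $Y_j$.

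The set $P:=Y\cup\Delta_1\cup\Delta_2\cup\Delta_3$ is contractible, so $\C\setminus P$ is connected. Every component of $u^{-1}(\C\setminus P)$ maps onto $\C\setminus P$ and is thus unbounded. So there is only one component, and $H_1\bigl(u^{-1}(P),\Z\bigr)=0$ by Alexander duality. The incidence graph of the $Y_j$ and the islands is homotopy equivalent to $u^{-1}(P)$, hence it is a forest.

Root each component of this forest at one of the $Y_j$. Then every $Y_j$ has at least 2 islands as children; choose 2 of them. Let $G_j$ be the value of $G$ at the point of $Y_j$ over $s$. Let $\var(Y_j)$ and $\var(D)$ be the integrals of $|\nabla G|$ over $Y_j$ and $\partial D$. If a chosen child $D$ of $Y_j$ has degree 1, then
$$
G_j\leq\var(Y_j)+\var(D).
$$
Otherwise choose a child $Y_k$ of $D$. Then
$$
G_j\leq G_k+\var(Y_j)+\var(D)+\var(Y_k).
$$
Add these $2n$ inequalities. Each island occurs at most once, and each index occurs at most once in the role of $k$. Thus
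$$
2\Phi(s)\leq\Phi(s)+3\sum_j\var(Y_j)+\sum_D\var(D).
$$
Each of the last 2 sums is at most $\int_\Gamma\beta\,|d\zeta|$. \qed

\begin{say}[Proof of Proposition~\ref{local.prop}.2]\label{arch.pf}
Translate $u$ so that $g(0)=0$. Apply Lemma~\ref{cluster.lem} with $\lambda=\frac15$, and pick roots $c_1,c_2,c_3$ in 3 different odd clusters. Set $\epsilon:=\delta/5$ and $\ell:=\log(R/\epsilon)$. Then
$$
\log5\leq\ell\leq\log(R/\rho)+d^2\log5.
\eqno{(\ref{arch.pf}.1)}
$$
Let $M$ be the mean of $\Phi$ on the circle $|s|=3R$, and set
$$
I:=n\int_{|u(t)|\leq3R}|\nabla G|^2\,dA.
$$
We bound $M$ in terms of $I$, and then $I$ in terms of $M$. Below, the $C_i$ are absolute constants coming from elementary integrals.

\medskip
{\it Step \ref{arch.pf}.2.} We show that $M^2\leq C_2\,\ell I$.

Choose $s$ uniformly on the circle $|s|=3R$ and, independently, $z_i$ uniformly in the annulus $\epsilon\leq|z-c_i|\leq2\epsilon$. Let $\Delta_i$ be the disc with center $c_i$ whose boundary contains $z_i$. With probability 1, Lemma~\ref{island.lem} applies to these discs and the segments $[z_i,s]$.

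Since $|z_i|\leq\frac12|s|$, we have
$$
\frac{d\arg(s-z_i)}{d\arg s}=\operatorname{Re}\frac{s}{s-z_i}\geq\frac23.
$$
Polar coordinates at $z_i$ now show that the mean over $s$ of the integral of $\beta$ along $[z_i,s]$ is at most
$$
\frac3{4\pi}\int_{|\zeta|\leq3R}\frac{\beta(\zeta)}{|\zeta-z_i|}\,dA.
$$
Set $k_i(\zeta):=1/\max(\epsilon,|\zeta-c_i|)$. The mean over $z_i$ of $|\zeta-z_i|^{-1}$ is at most an absolute constant times $k_i(\zeta)$. The mean of the integral of $\beta$ along $\partial\Delta_i$ is at most $2/\epsilon$ times the integral of $\beta$ over the annulus. So Lemma~\ref{island.lem} gives
$$
M\leq C_1\sum_i\int_{|\zeta|\leq3R}\beta k_i\,dA.
$$
The integral of $k_i^2$ over $|\zeta|\leq3R$ is at most $\pi+2\pi\log(4R/\epsilon)$. Since $\beta^2\leq n\sum|\nabla G|^2/|u'|^2$, the integral of $\beta^2$ is at most $I$. The Cauchy--Schwarz inequality completes this step.

\medskip
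{\it Step \ref{arch.pf}.3.} We show that $I\leq2\pi\bigl(2M+\gamma-\log3R\bigr)$.

The Green function of the set $(|u(t)|\leq3R)$ is $G_0:=\frac1n\log^+(|u|/3R)$. Let $\mu,\mu_0$ be the equilibrium measures belonging to $G,G_0$. Thus
$$
G=\int\log|t-t'|\,d\mu(t')-\frac\gamma n,\qquad
G_0=\int\log|t-t'|\,d\mu_0(t')-\frac{\log3R}n.
$$
The measure $n\mu_0$ is the pull-back of the uniform probability measure on $|s|=3R$, so $n\int G\,d\mu_0=M$. By Fubini's theorem, $n\int G_0\,d\mu=M+\gamma-\log3R$. Each Green function vanishes on the support of its own measure, so Green's formula gives
$$
\int_\C|\nabla(G-G_0)|^2dA=-2\pi\int(G-G_0)\,d(\mu-\mu_0)=\frac{2\pi}n\bigl(2M+\gamma-\log3R\bigr).
$$
This proves the claim, since $G_0=0$ where $|u|\leq3R$.

\medskip
Together the 2 steps give
$$
\log3R-\gamma\leq2M-\frac{M^2}{2\pi C_2\ell}\leq2\pi C_2\ell.
$$
We conclude by (\ref{arch.pf}.1). \qed
\end{say}

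\section{Moving the critical values}\label{move.sec}

\begin{say}[The curves $C_{g,u}$]\label{curve.say}
Fix an odd $d\geq5$ and an even $n\geq2$. Let $\cG\subset\A^d$ be the variety of monic polynomials $g$ of degree $d$ with simple roots. Let $\cU\cong\A^{n-1}$ be the space of monic polynomials $u(t)$ of degree $n$ without $t^{n-1}$ term. Let $\Sigma\subset\cG\times\cU$ be the set of pairs $(g,u)$ such that $u$ is the third coordinate of a normalization of some non-obvious affine line on $S_g$.

For $(g,u)\in\cG\times\cU$, the polynomial $g(u(t))$ is not a square, since 2 non-constant squares cannot differ by a nonzero constant. Let $C_{g,u}$ be the smooth projective model of $w^2=g(u(t))$, with involution $\iota:w\mapsto-w$ and points at infinity $Q^+,Q^-$. Set
$$
\sigma:=[Q^+-Q^-]\in\operatorname{Jac}(C_{g,u}).
$$
If $(g,u)\in\Sigma$, then $\sigma$ is torsion, since $x+yw$ has divisor $\pm\deg x\cdot(Q^+-Q^-)$.

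Every holomorphic 1-form on $C_{g,u}$ is anti-invariant under $\iota$, and equals $h(t)\,dt/w$ for some polynomial $h$. The form $\omega:=du/w$ is the pull-back of a holomorphic form on the smooth projective model $X_g$ of $w^2=g(u)$. It vanishes at $Q^\pm$ to order $\frac12(d-2)n-1\geq n-1$. Thus
$$
F(t)\,\omega\ \text{ is holomorphic for every polynomial $F$ of degree $\leq n-1$.}
\eqno{(\ref{curve.say}.1)}
$$
This is the step that fails for cubics.
\end{say}

\begin{say}[Differentiating with $g$ fixed]\label{diff.say}
A holomorphic family of pairs $(g,u)$ over a small polydisc is {\it equisingular} if $g(u(t))u'(t)$ has a constant number of distinct roots. The roots of $g(u(t))$ and of $u'(t)$ are then holomorphic functions with constant multiplicities, and the $C_{g,u}$ form a smooth family.

Call a holomorphic vector field $\theta$ on the base {\it vertical} if it kills the coefficients of $g$. Let $\theta u$ be the polynomial obtained by applying $\theta$ to the coefficients of $u$. We lift a vertical $\theta$ to the meromorphic vector field
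$$
\tilde\theta:=\theta-\frac{\theta u}{u'}\,\frac{\partial}{\partial t}
$$
on the family of curves. It kills the functions $u$ and $w$, and commutes with $\iota$.

Locally on the family, the map $C_{g,u}\to X_g$ can be written as $\xi=b+z^e$. Here $z$ is a fiber coordinate, $\xi$ is one of $u,w,u^{-1/2}$, and $b$ is a function on the base. We can take $b=0$, except over the critical points of $u$ where $w\neq0$; there $b$ is the critical value. Since $\tilde\theta\xi=0$,
$$
\tilde\theta z=-\frac{\theta b}{e\,z^{e-1}}.
\eqno{(\ref{diff.say}.1)}
$$
Call a critical point {\it moving} if $\theta b\not\equiv0$ for some vertical $\theta$. Away from the moving points, $\tilde\theta$ is holomorphic and $\tilde\theta z=0$. At a moving point, its pole is cancelled by the zero of $\omega$.

For a family of 1-forms $\eta=F\omega$, set $D_\theta\eta:=(\tilde\theta F)\,\omega$. Let $\tau$ be a continuous family of 1-chains that avoid the moving points and have boundary supported on $Q^\pm$. Transporting $\tau$ by the flow of $\tilde\theta$ shows that, for holomorphic $\eta$,
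$$
\theta\int_\tau\eta=\int_\tau D_\theta\eta.
\eqno{(\ref{diff.say}.2)}
$$
\end{say}

\begin{lem}\label{deriv.lem}
In an equisingular family, let $V$ be the bundle of holomorphic 1-forms. Let $V_0\subset V$ consist of the forms $F\omega$ for which $F$ is regular at the moving points.
\begin{enumerate}
\item For every vertical $\theta$, the operator $D_\theta$ takes sections of $V_0$ to sections of $V$.
\item Let $\theta$ be vertical, with $\theta b$ nowhere zero for every moving critical value $b$. Then $V_0$ is a subbundle, and $D_\theta$ induces a surjective bundle map $V_0\to V/V_0$.
\end{enumerate}
\end{lem}

Proof. Away from the moving points, $D_\theta(f\,dz)=(\tilde\theta f)\,dz$ is holomorphic if $f$ is. At a moving point, $(\tilde\theta F)\omega$ is holomorphic if $F$ is, by (\ref{diff.say}.1). This proves (1).

Let $p(t)$ be the monic factor of $u'$ formed by the moving critical points, with their full multiplicities. Then $V_0$ is the kernel of the map
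$$
V\to\C[t]/(p),\qquad h\,dt/w\mapsto h\bmod p.
$$
Let $F$ be a polynomial of degree $\leq n-1$ with constant coefficients. Then $F\omega$ is a section of $V_0$ by (\ref{curve.say}.1), and
$$
D_\theta(F\omega)=-F'\cdot\theta u\,\frac{dt}w.
$$
At a critical point, $\theta u$ takes the value $\theta b$, so $\theta u$ is invertible modulo $p$. Since $\deg p\leq n-1$, the derivatives $F'$ span $\C[t]/(p)$. Thus $V\to\C[t]/(p)$ is onto, $V_0$ is a subbundle, and the $D_\theta(F\omega)$ span $V/V_0$. By the Leibniz rule, $D_\theta$ is linear over functions modulo $V_0$. \qed

\begin{lem}\label{rigid.lem}
Let $(g,u_s)$ be an equisingular family over a small disc, with $g$ constant. Assume that $(g,u_0)\in\Sigma$ and that some nonzero multiple of $\sigma$ vanishes identically. Then $u_s=u_0$ for every $s$.
\end{lem}

Proof. Let $(x_0,y_0,u_0)$ be the normalization of a non-obvious line $L$. The order of a torsion section is constant. So $x_0+y_0w$ extends to a holomorphic family of functions $f_s$ with divisor $\pm\deg x_0\cdot(Q^+-Q^-)$. Rescale them so that $f_s\cdot\iota^*f_s=1$.

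Set $\theta=\partial/\partial s$. The form $(\tilde\theta f/f)\,\omega$ is holomorphic by (\ref{diff.say}.1); at $Q^\pm$ we use that $\tilde\theta z=0$. It is invariant under $\iota$, hence zero. Thus $\tilde\theta$ kills $u_s$ and the rational functions
$$
x_s:=\frac{f_s+f_s^{-1}}2,\qquad y_s:=\frac{f_s-f_s^{-1}}{2w}
$$
of $t$. So the rational map $(x_s,y_s,u_s)$ has image in $L$ for every $s$, and it factors through the normalization of $L$. We get that $u_s=u_0\circ\phi_s$, where $\phi_s$ has degree 1 and fixes $\infty$. Since $u_s,u_0\in\cU$, the map $\phi_s$ is multiplication by an $n$th root of unity. By continuity $u_s=u_0$. \qed

\section{Proof of Theorem~\ref{finite.thm}}\label{finite.sec}

Locally on the base, a logarithm of a section of an abelian scheme is a real linear combination of a basis of the periods. The coefficients are the {\it Betti coordinates} of the section; see \cite{acz} for a study of their derivatives. We use the following case of \cite[Thm.1.3]{gh}.

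\begin{thm}[Gao--Habegger]\label{gh.thm}
Let $\cA\to Z$ be an abelian scheme of relative dimension $r\geq1$ over a smooth, irreducible, quasi-projective complex variety. Let $\sigma$ be a section whose multiples are Zariski dense in $\cA$. If $\sigma(z)$ is torsion for a Zariski dense set of $z\in Z$, then the Betti coordinates of $\sigma$ define a map of real rank $2r$ on a nonempty Euclidean open subset of $Z$. \qed
\end{thm}

To get a uniform bound we pass to fiber powers, as in \cite{sto, dgh}. Set
$$
\Sigma^{[M]}:=\bigl\{(g,u_1,\dots,u_M):(g,u_i)\in\Sigma\ \text{for every } i\bigr\}\subset\cG\times\cU^M.
$$

\begin{prop}\label{dim.prop}
For every $M$, the Zariski closure of $\Sigma^{[M]}$ has dimension $\leq3d$.
\end{prop}

Proof. Let $Z$ be a dense open subset of an irreducible component of the closure. After shrinking $Z$, we may assume that $Z$ is smooth, that $Z\to\cG$ has constant rank, and that the $M$ families $(g,u_i)$ are locally equisingular. Let $\mathcal J\to Z$ be the product of the $M$ relative Jacobians, with the section $(\sigma_1,\dots,\sigma_M)$. After shrinking again, a nonzero multiple $\sigma$ of this section generates a Zariski dense subgroup of an abelian subscheme $\cA\subset\mathcal J$. Let $r$ be the relative dimension of $\cA$.

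\medskip
{\it Claim \ref{dim.prop}.1.} $r\leq2d$.
\medskip

We may assume that $r\geq1$. By Theorem~\ref{gh.thm}, the Betti coordinates $b_1,\dots,b_{2r}$ of $\sigma$ define a submersion on some polydisc in $Z$. After shrinking the polydisc, there is a vertical vector field $\theta_0$ that satisfies the assumption of Lemma~\ref{deriv.lem}.2 for all $M$ families.

Let $V_0\subset V$ now denote the direct sums of the bundles of Lemma~\ref{deriv.lem} over the $M$ families. Thus $V$ is dual to $\Lie\mathcal J$. Let $W\subset V$ be the annihilator of $\Lie\cA$; it has codimension $r$. If $\tau_1,\dots,\tau_{2r}$ is a flat basis of the period lattice of $\cA$, then $W$ consists of the forms whose periods over all the $\tau_j$ vanish. Shrinking once more, we may assume that $V_0\cap W$ has constant rank.

By the definition of the $b_j$, there is a continuous family of 1-chains $\tau$, with boundary supported at the points at infinity, such that
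$$
\int_\tau\eta=\sum_jb_j\int_{\tau_j}\eta\quad\text{for every }\eta\in V.
\eqno{(\ref{dim.prop}.2)}
$$
We choose all these chains to avoid the moving points.

Let $\eta$ be a holomorphic section of $V_0$, and let $\theta$ be vertical. Apply the real vector field $\theta+\bar\theta$ to (\ref{dim.prop}.2), and use (\ref{diff.say}.2). Since $D_\theta\eta\in V$, we can subtract (\ref{dim.prop}.2) for $D_\theta\eta$. What remains is
$$
\sum_j\bigl((\theta+\bar\theta)b_j\bigr)\int_{\tau_j}\eta=0.
$$
Hence the real-linear surjection
$$
T_zZ\to\Lie\cA_z,\qquad v\mapsto\sum_jdb_j(v)\int_{\tau_j}
$$
takes vertical vectors into the annihilator of $V_0$. The vertical vectors have real codimension $\leq2d$. So the pairing between $V_0$ and $\Lie\cA$ has complex rank $\leq d$. That is, $V_0\cap W$ has codimension $\leq d$ in $V_0$.

If $\eta$ is a section of $V_0\cap W$, then its periods over the $\tau_j$ vanish identically. So do those of $D_{\theta_0}\eta$, by (\ref{diff.say}.2). Thus $D_{\theta_0}\eta\in W$. Lemma~\ref{deriv.lem}.2 now shows that the image of $W$ in $V/V_0$ also has codimension $\leq d$. Adding the 2 codimensions proves the claim.

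\medskip
Now pick $z\in Z\cap\Sigma^{[M]}$ and $N\geq1$ such that $N\sigma(z)=0$. Near $z$, the locus $(N\sigma=0)$ is defined by $r$ equations. By Lemma~\ref{rigid.lem}, its intersection with the fiber of $Z\to\cG$ through $z$ contains no curve through $z$. So this fiber has dimension $\leq r\leq2d$, and $\dim Z\leq3d$. \qed

\begin{say}[End of the proof]
Write $g=g_0h^2$, where $g_0$ is monic with simple roots. The map $(x,y,u)\mapsto(x,h(u)y,u)$ sends each non-obvious line on $S_g$ birationally onto a non-obvious line on $S_{g_0}$. Every line of degree $n$ has a normalization with $u\in\cU$, and a given $u$ belongs to at most 4 fundamental lines on $S_g$. Since $\deg g_0$ is odd and $5\leq\deg g_0\leq d$, it is enough to bound the size of the fibers $\Sigma_g$ of $\Sigma\to\cG$.

Set $M:=3d+1$, and let $D$ be the sum of the degrees of the components of the closure of $\Sigma^{[M]}$. It depends only on $d$ and $n$. Let $A\subset\Sigma_g$ be a finite set, and choose a linear form $\lambda$ on $\cU$ that is injective on $A$. Consider the linear map
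$$
(g,u_1,\dots,u_M)\mapsto\bigl(\lambda(u_1),\dots,\lambda(u_M)\bigr)\in\A^M.
$$
By Proposition~\ref{dim.prop}, it sends $\Sigma^{[M]}$ into a closed subset of dimension $<M$ and degree $\leq D$. So a nonzero polynomial of degree $\leq D$ vanishes on $\lambda(A)^M$. This forces $|A|\leq D$. \qed
\end{say}

\begin{ques}\label{last.ques}
Let $g$ have simple roots and odd degree $\geq5$. Does every non-obvious affine line on $S_g$ have degree 2? By Theorem~\ref{finite.thm}, any bound on the degree would imply that $S_g$ has only finitely many fundamental lines. Theorem~\ref{unbounded.thm} shows that such a bound cannot follow from the log Kodaira dimension alone.
\end{ques}

\begin{thebibliography}{CDMZ22}

\bibitem[Abe26]{abel} N.~H. Abel, \emph{Ueber die Integration der Differential-Formel $\rho\,dx/\sqrt R$, wenn $R$ und $\rho$ ganze Functionen sind}, J. Reine Angew. Math. \textbf{1} (1826).

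\bibitem[Ahl35]{ahl} L.~Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. \textbf{65} (1935).

\bibitem[ABBR15]{abbr} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. \textbf{2} (2015).

\bibitem[ACZ20]{acz} Y.~Andr\'e, P.~Corvaja and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. \textbf{222} (2020).

\bibitem[BPR13]{bpr} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, Contemp. Math. \textbf{605} (2013); arXiv:1404.0279.

\bibitem[BG13]{bg} M.~Bhargava and B.~H. Gross, \emph{The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

\bibitem[CDMZ22]{cdmz} P.~Corvaja, J.~Demeio, D.~Masser and U.~Zannier, \emph{On the torsion values for sections of an elliptic scheme}, J. Reine Angew. Math. \textbf{782} (2022).

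\bibitem[DGH21]{dgh} V.~Dimitrov, Z.~Gao and P.~Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021).

\bibitem[Eke91]{eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).

\bibitem[GH23]{gh} Z.~Gao and P.~Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem[Haz97]{haz} F.~Hazama, \emph{Pell equations for polynomials}, Indag. Math. \textbf{8} (1997).

\bibitem[Kol20]{kol} J.~Koll\'ar, \emph{Pell surfaces}, Acta Math. Hungar. \textbf{160} (2020), 478--518. Numbering as in arXiv:1906.08818.

\bibitem[MZ15]{mz} D.~Masser and U.~Zannier, \emph{Torsion points on families of simple abelian surfaces and Pell's equation over polynomial rings}, with an appendix by E.~V. Flynn, J. Eur. Math. Soc. \textbf{17} (2015), 2379--2416.

\bibitem[Poo03]{poo} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003).

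\bibitem[Ser18]{serre} J.-P. Serre, \emph{Distribution asymptotique des valeurs propres des endomorphismes de Frobenius [d'apr\`es Abel, Chebyshev, Robinson, \dots]}, S\'eminaire Bourbaki; arXiv:1807.11700.

\bibitem[Sil83]{sil} J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983).

\bibitem[Sto19]{sto} M.~Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. \textbf{21} (2019).

\end{thebibliography}

\end{document}
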